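\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A sharp lower bound on the quantum contribution to nonequilibrium entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy produced by a relaxing quantum system has a population part and a coherence part, which have been measured separately for a photonic qubit. The second law requires only that each part be non-negative. Here we prove that population mixing forces a minimum amount of coherence-related entropy production. For any thermal operation on a finite system with distinct Bohr frequencies, this contribution is at least $(1-\eta)\max\{C/2,\,C-\ln 2\}$, where $C$ is the initial relative entropy of coherence and $\eta$ is the classical contraction coefficient of the populations. The bound holds in every dimension and at every temperature, without a Markov approximation, and the constant $1/2$ is optimal. It follows that coherence can reduce the entropy decay rate (the modified logarithmic Sobolev constant) of a thermalizing semigroup by at most a factor of two, a statement previously known for spectral gaps. We also quantify the effect of repeated Bohr frequencies and give a test that fits the existing optical setup.
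\end{abstract}

\maketitle

\noindent A system that relaxes in contact with a bath loses free energy that can no longer be extracted as work. Entropy production measures this loss \cite{Spohn,Landi}. In a quantum system the loss has two sources: the energy populations approach their thermal values, and superpositions of energy levels decay. The corresponding contributions, $\Sigma^{pop}$ and $\Sigma^{coh}$, are separately non-negative \cite{LJR,Santos}. Xue \emph{et al.} measured both for a photonic qubit and showed that they can be tuned through the bath temperature and the initial coherence \cite{Xue}. This raises the question of how far such control can go. Can a bath mix the populations efficiently while dissipating almost none of the coherence?

Several partial answers are known. Complete positivity bounds each off-diagonal element of the final state in terms of transition probabilities \cite{Cwik,LKJR}, which extends the relation $T_2\le 2T_1$ between decoherence and relaxation times. For Markovian erasure, the dissipated heat has a lower bound that is quadratic in the $l_1$-norm of coherence \cite{VuSaito}. The closest result concerns spectral gaps. Following Temme \cite{Temme}, Basso \emph{et al.} proved that a Davies generator with distinct Bohr frequencies has at least half the gap of its population dynamics, and they obtained similar bounds for all spectra without long arithmetic progressions \cite{Basso}.

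A spectral gap, however, controls a quadratic distance from equilibrium. Converting it into a bound on entropy production costs a factor of order $1+\ln(1/q^{eq}_{\min})$, where $q^{eq}_{\min}$ is the smallest Gibbs weight, and this cost is unavoidable in general \cite{GJLL,GaoGuo}. The resulting comparison between quantum and classical entropy production therefore deteriorates without limit in large or cold systems. Comparison with infinite-temperature dynamics costs ratios of Gibbs weights \cite{JLR}, while size-independent entropy bounds such as those of Ref.~\cite{CRS} rely on a lattice structure and on spatial mixing.

In this work we compare quantum and classical entropy production directly. To each state we associate an ensemble of incoherent states, and we prove two facts about it. The ensemble carries an amount of information equal to at least half the coherence of the state, and the bath destroys at least as much coherence as it destroys of this information. The resulting bound has no loss in dimension or temperature, has the optimal constant, and covers non-Markovian processes. The work is theoretical, and all proofs are given below or in Methods.

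\vskip0.6cm
\noindent\textbf{Results}

\noindent\textbf{Physical system.}
We consider $d\ge2$ levels with Hamiltonian $H=\sum_j E_j|j\rangle\langle j|$ and distinct energies $E_j$. The Gibbs state is $\rho^{eq}=e^{-\beta H}/\tr\, e^{-\beta H}$, with $0\le\beta<\infty$, and $k_B=\hbar=1$. Probability vectors are identified with diagonal states. The populations of the initial state $\rho$ are $q_j=\rho_{jj}$, and those of $\rho^{eq}$ are $q^{eq}_j$.

The process $\rho\mapsto\rho'=\Lambda(\rho)$ is any quantum channel that preserves $\rho^{eq}$ and commutes with the free evolution generated by $H$. We call such a channel \emph{thermal}. All thermal operations and all Davies maps are of this kind \cite{LKJR,Santos}. The final populations are $Qq$, where
\begin{equation}
Q_{jk}=\langle j|\Lambda(|k\rangle\langle k|)|j\rangle
\end{equation}
is the matrix of transition probabilities. Detailed balance is not required.

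Unless stated otherwise, we assume that the Bohr frequencies $E_j-E_k$, $j\ne k$, are all distinct. This holds for every qubit and for almost every spectrum in any dimension.

\noindent\textbf{Entropy production.}
Let $S$ be the von Neumann entropy, $D$ the relative entropy, and $C(\rho)=S(q)-S(\rho)$ the relative entropy of coherence. Since $D(\rho\|\rho^{eq})=D(q\|q^{eq})+C(\rho)$, the entropy production $\Sigma=D(\rho\|\rho^{eq})-D(\rho'\|\rho^{eq})$ is the sum of \cite{Santos}
\begin{align}
\Sigma^{pop}&=D(q\|q^{eq})-D(Qq\|q^{eq}),\\
\Sigma^{coh}&=C(\rho)-C(\rho').
\end{align}
We quantify population mixing by the classical contraction coefficient
\begin{equation}
\eta(Q,q)=\sup_{x}\frac{D(Qx\|Qq)}{D(x\|q)},
\end{equation}
where $x$ runs over probability vectors with $0<D(x\|q)<\infty$. If there are none, we set $\eta=0$. A convenient estimate is \cite{Cohen}
\begin{equation}\label{dob}
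\eta(Q,q)\le\max_{k,l}\frac12\sum_j|Q_{jk}-Q_{jl}| .
\end{equation}
Our main result is the following.

\smallskip
\noindent\emph{Theorem 1. Let $C_*=\max\{C(\rho)/2,\,C(\rho)-\ln2\}$. For every thermal channel and every initial state,}
\begin{align}
\Sigma^{coh}&\ge[1-\eta(Q,q)]\,C_*,\label{main}\\
\Sigma&\ge[1-\eta(Q,q^{eq})]\,[D(q\|q^{eq})+C_*].\label{total}
\end{align}

The channel enters the right-hand sides only through $Q$, which can be measured by preparing and detecting energy eigenstates.

\noindent\textbf{A classical ensemble for coherence.}
Theorem 1 follows from a stronger statement. Let $\rho=\sum_\nu\lambda_\nu|\psi_\nu\rangle\langle\psi_\nu|$ in an orthonormal eigenbasis, with zero eigenvalues included. For each level $j$, draw an index $\nu$ with probability $|\langle j|\psi_\nu\rangle|^2$ and set $X_j=\lambda_\nu$. For any function $f$ we then have
\begin{equation}\label{NS}
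\E f(X_j)=\langle j|f(\rho)|j\rangle .
\end{equation}
These overlap weights are those of Nussbaum and Szko{\l}a \cite{NS}, and they also appear in the trajectories of Ref.~\cite{Santos}. The additional step is to draw $X_1,\dots,X_d$ \emph{independently} and to read them as unnormalized populations. We define
\begin{equation}\label{ens}
F=\sum_jX_j,\quad x=\frac XF,\quad \langle f(x)\rangle=\E[Ff(x)],
\end{equation}
where outcomes with $F=0$ receive zero weight. Because $\E X=q$, this is a normalized ensemble of incoherent states with mean $\langle x\rangle=q$. It does not depend on the channel. Its Holevo information before and after the process is
\begin{equation}
\chi=\langle D(x\|q)\rangle,\qquad \chi'=\langle D(Qx\|Qq)\rangle .
\end{equation}

\noindent\emph{Theorem 2. For every thermal channel and every initial state,}
\begin{gather}
\Sigma^{coh}\ge\chi-\chi',\label{diss}\\
C_*\le\chi\le C(\rho).\label{info}
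\end{gather}

Both inequalities are proved in Methods. They give Eq.~(\ref{main}) at once, since $\chi'\le\eta(Q,q)\chi$. For Eq.~(\ref{total}), use the identity $\langle D(x\|q^{eq})\rangle=D(q\|q^{eq})+\chi$ and its counterpart after the process. Adding $\Sigma^{pop}$ to Eq.~(\ref{diss}) then yields
\begin{equation}\label{avg}
\Sigma\ge\big\langle D(x\|q^{eq})-D(Qx\|q^{eq})\big\rangle .
\end{equation}
The right-hand side is at least $[1-\eta(Q,q^{eq})][D(q\|q^{eq})+\chi]$, which proves Theorem 1. Equation (\ref{avg}) says that a coherent state dissipates at least as much as the members of its classical ensemble do on average.

\noindent\textbf{Relaxation rates.}
Write $\eta_{cl}=\eta(Q,q^{eq})$, and let $\eta_{qu}$ be the supremum of $D(\rho'\|\rho^{eq})/D(\rho\|\rho^{eq})$ over all states $\rho\ne\rho^{eq}$. For a semigroup $\Lambda_t$ of thermal channels, put $D_t=D(\Lambda_t(\rho)\|\rho^{eq})$. Let $\alpha_{qu}$ be the largest $\alpha$ such that $D_t\le e^{-\alpha t}D_0$ for all $t\ge0$ and all $\rho$, and define $\alpha_{cl}$ in the same way using diagonal states only. Up to a common normalization, these are the quantum and classical modified logarithmic Sobolev constants \cite{KT}.

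\smallskip
\noindent\emph{Corollary. Thermal channels and semigroups satisfy}
\begin{gather}
\eta_{cl}\le\eta_{qu}\le\frac{1+\eta_{cl}}2,\qquad
\frac{\alpha_{cl}}2\le\alpha_{qu}\le\alpha_{cl},\label{rates}\\
D_t\le e^{-\alpha_{cl}t}D_0+(1-e^{-\alpha_{cl}t})\ln2 .\label{onebit}
\end{gather}

The inequalities $\eta_{cl}\le\eta_{qu}$ and $\alpha_{qu}\le\alpha_{cl}$ follow by restricting to diagonal states. For the others, note that the last bracket in Eq.~(\ref{total}) is at least $D(\rho\|\rho^{eq})/2$ and at least $D(\rho\|\rho^{eq})-\ln2$. The first estimate bounds $\eta_{qu}$. For $\Lambda_t$ we have $\eta_{cl}\le e^{-\alpha_{cl}t}$, so the second estimate gives Eq.~(\ref{onebit}). Finally, dividing $t$ into $n$ equal steps gives $D_t\le[(1+e^{-\alpha_{cl}t/n})/2]^nD_0$, which tends to $e^{-\alpha_{cl}t/2}D_0$ as $n\to\infty$.

Equation (\ref{rates}) is an entropic form of $T_2\le2T_1$ that holds arbitrarily far from equilibrium. Equation (\ref{onebit}) adds that the full classical rate applies up to one bit of relative entropy.

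\noindent\textbf{Optimality.}
A qubit with Bloch vector of length $y$ has entropy $\ln2-g(y)$, where
\begin{align}
g(y)&=\frac{1+y}{2}\ln(1+y)+\frac{1-y}{2}\ln(1-y)\nonumber\\
&=\sum_{n\ge1}\frac{y^{2n}}{2n(2n-1)} .\label{g}
\end{align}
Consider the generalized amplitude damping (GAD) channel of Ref.~\cite{Xue}, with damping $r$ and equilibrium ground-state population $p$. It multiplies the transverse Bloch components by $\sqrt{1-r}$. It maps a population imbalance $y$ to $(1-r)y+z$, with $z=r(2p-1)$. For the initial state $\rho=(1+c\sigma_x)/2$ we find $C(\rho)=g(c)$ and
\begin{equation}\label{exact}
\Sigma^{coh}=g(c)+g(z)-g\Big(\sqrt{z^2+(1-r)c^2}\Big).
\end{equation}

Take $p=1/2$, so that $q=q^{eq}$. The series (\ref{g}) gives $\eta=(1-r)^2$ and
\begin{equation}
\lim_{c\to0}\frac{\Sigma^{coh}}{(1-\eta)C(\rho)}=\frac1{2-r}.
\end{equation}
Letting $r\to0$ shows that the constant $1/2$ in Theorem 1 cannot be increased. With $1-r=e^{-\Gamma t}$, the same example has $\alpha_{cl}=2\Gamma$ and $\alpha_{qu}\le\Gamma$. The factor of two in Eq.~(\ref{rates}) is therefore attained.

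For large coherence, take $\beta=0$ and $\Lambda(\rho)=(1-r)\rho+r\rho^{eq}$, acting on $|u\rangle=d^{-1/2}\sum_j|j\rangle$. Here $C=\ln d$, and Eq.~(\ref{dob}) gives $1-\eta\ge r$. Hence
\begin{equation}
\Sigma^{coh}=S(\rho')\le r\ln d+\ln2\le(1-\eta)C+\ln 2 .
\end{equation}
This meets Eq.~(\ref{main}) to within two bits for every $d$ and $r$.

\noindent\textbf{Repeated Bohr frequencies.}
Suppose now that the energies are distinct and that each nonzero Bohr frequency occurs at most $m$ times. We show in Methods that
\begin{equation}\label{mult}
\Sigma^{coh}\ge[1-\eta(Q,q)]\,C_*-\ln(m+1).
\end{equation}
We also exhibit a thermal channel on $d$ equally spaced levels, where $m=d-1$, with $\eta=0$ and $C=\ln d$, for which $\Sigma^{coh}$ stays bounded as $d\to\infty$. The correction in Eq.~(\ref{mult}) is thus optimal up to an additive constant, and Theorem 1 needs some condition on the spectrum. An analogous obstruction is known for spectral gaps \cite{Temme,Basso}.

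\noindent\textbf{Predictions for the optical experiment.}
For the GAD channel, Eq.~(\ref{dob}) gives $\eta\le1-r$. Hence $\Sigma^{coh}\ge rC(\rho)/2$ for every input and every bath temperature.

Theorem 2 provides a finer test. The inputs of Ref.~\cite{Xue} are the states $(1+c\sigma_x)/2$. Their ensemble consists of three incoherent states, with imbalances $0,c,-c$ and weights $1/2,1/4,1/4$. Thus $\chi=C/2$ exactly, and Eq.~(\ref{diss}) reads
\begin{equation}\label{test}
\Sigma^{coh}\ge\frac{g(c)+g(z)}2-\frac14\sum_{\pm}g\big(z\pm(1-r)c\big).
\end{equation}
The right-hand side can be obtained by sending these three states through the channel and counting horizontally and vertically polarized photons. For $0<c<1$, both sides equal $rcg'(c)/2+O(r^2)$. At short times, incoherent runs alone therefore determine the quantum contribution to leading order.

Equation (\ref{exact}) also corrects a statement of Ref.~\cite{Xue}, where $\Sigma^{coh}$ is described as independent of the bath temperature at fixed $r$. The off-diagonal element has this property, but $C(\rho')$ depends on the populations as well. By Eq.~(\ref{g}), $g(\sqrt y)$ is strictly convex in $y$. Consequently $\Sigma^{coh}$ strictly decreases with $z^2$ whenever $c\ne0$ and $0<r<1$. For $c=1$ and $r=1/2$, Eq.~(\ref{exact}) gives about $0.415$ at $p=0.6$ and $0.394$ at $p=0.9$.

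\vskip0.6cm
\noindent\textbf{Discussion}

\noindent We have shown that the population dynamics sets a floor on the quantum part of entropy production. For a generic spectrum, a bath with population contraction $\eta$ dissipates at least a fraction $(1-\eta)/2$ of the initial coherence, however the coupling is engineered. The guaranteed fraction approaches $1-\eta$ when the coherence is large. Equation (\ref{main}) also gives a guaranteed saving for the strategy suggested in Ref.~\cite{Xue}, in which irreversibility is lowered by supplying an input without coherence.

For thermalizing semigroups, every entropy decay estimate for the classical population chain now carries over to the full quantum dynamics with at most a factor of two. This raises the gap comparison of Refs.~\cite{Temme,Basso} to the level of entropy, in the case of distinct Bohr frequencies. It also avoids the logarithmic loss incurred by passing through the gap \cite{GJLL,GaoGuo}, although those results apply to more general channels and allow an entangled reference system.

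Some questions remain open. Our constant is the best universal one, but we have not determined the best bound at each fixed value of $\eta$. Equation (\ref{mult}) is weak for noninteracting many-body systems, where $m$ is exponentially large. We do not know whether the absence of long arithmetic progressions, which suffices for spectral gaps \cite{Basso}, also suffices for entropy production.

\vskip0.6cm
\noindent\textbf{Methods}

\noindent\textbf{Dynamics of the system.}
We first recall the structure of channels that commute with the free evolution \cite{Cwik,LKJR}. The Choi matrix of such a channel commutes with $H\otimes1-1\otimes H$. A joint eigenbasis gives Kraus operators that each change the energy by a definite amount $\omega$.

Those with $\omega=0$ are diagonal. Together they contribute the entrywise product $M\circ\rho$, where $M\ge0$ and $M_{jj}=Q_{jj}$. A Kraus operator with $\omega\neq0$ has at most $m$ nonzero entries, which lie off the diagonal and in distinct rows and columns. The total contribution $N$ of these operators therefore has diagonal part
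\begin{equation}
J=\sum_jJ_j|j\rangle\langle j|,\qquad J_j=\sum_{k\ne j}Q_{jk}q_k .
\end{equation}
If the Bohr frequencies are distinct, then $m=1$ and $N=J$, so that
\begin{equation}\label{form}
\rho'=M\circ\rho+J .
\end{equation}

\noindent\textbf{Proof of the dissipation inequality.}
We prove Eq.~(\ref{diss}). Let $\varphi(y)=y\ln y$, $\kappa_j=Q_{jj}$, $K=\mathrm{diag}(\sqrt{\kappa_j})$ and $\sigma=K\rho K+J$. We can write $M=KWK$, where $W\ge0$ has unit diagonal. Then $\rho'=W\circ\sigma$. Entrywise multiplication by $W$ is a unital channel, and hence
\begin{equation}\label{unital}
S(\rho')\ge S(\sigma).
\end{equation}

Set $Y_j=\kappa_jX_j+J_j$. We claim that
\begin{equation}\label{trace}
\tr\,\varphi(\sigma)\le\sum_j\E\varphi(Y_j).
\end{equation}
By continuity in $\kappa$ at fixed $J$, we may assume that all $\kappa_j>0$. For any diagonal $B>0$ and $s>0$, the Golden--Thompson inequality \cite{Bhatia} and Eq.~(\ref{NS}) give
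\begin{equation}
\tr\,e^{-s(\rho+B)}\le\tr\,(e^{-s\rho}e^{-sB})=\sum_j\E e^{-s(X_j+B_j)} .
\end{equation}
Using $\ln y=\int_0^\infty(e^{-s}-e^{-sy})\,ds/s$, we obtain
\begin{equation}
\ln\det(\rho+B)\ge\sum_j\E\ln(X_j+B_j).
\end{equation}
For $t>0$ choose $B_j=(J_j+t)/\kappa_j$, so that $\sigma+t=K(\rho+B)K$. Adding $\sum_j\ln(\kappa_j/t)$ to both sides yields
\begin{equation}\label{logdet}
\tr\ln(1+\sigma/t)\ge\sum_j\E\ln(1+Y_j/t).
\end{equation}
For $y\ge0$ we have
\begin{equation}
\varphi(y)=y+\int_0^\infty\Big[\frac y{1+t}-\ln\Big(1+\frac yt\Big)\Big]dt .
\end{equation}
The terms linear in $y$ contribute equally to the two sides of Eq.~(\ref{trace}), because $\tr\,\sigma=\sum_j\E Y_j$. Equation (\ref{logdet}) then proves the claim.

By independence, $Y_j$ is the conditional expectation of $(QX)_j$ given $X_j$. Jensen's inequality gives $\E\varphi(Y_j)\le\E\varphi((QX)_j)$. The entries of $X$ and those of $QX$ both sum to $F$. Equations (\ref{NS}), (\ref{unital}) and (\ref{trace}) therefore imply
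\begin{align}
S(\rho)&=-\sum_j\E\varphi(X_j)=\langle S(x)\rangle-\E\varphi(F),\label{Sin}\\
S(\rho')&\ge-\sum_j\E\varphi((QX)_j)=\langle S(Qx)\rangle-\E\varphi(F).
\end{align}
Since $\chi=S(q)-\langle S(x)\rangle$ and $\chi'=S(Qq)-\langle S(Qx)\rangle$, these relations read
\begin{equation}\label{chiC}
C(\rho)=\chi+\E\varphi(F),\qquad C(\rho')\le\chi'+\E\varphi(F).
\end{equation}
Subtracting the second from the first proves Eq.~(\ref{diss}).

\noindent\textbf{Proof of the information inequality.}
By Eq.~(\ref{chiC}), Eq.~(\ref{info}) is equivalent to
\begin{equation}
0\le\E\varphi(F)\le\min\{\ln2,\,C(\rho)/2\}.
\end{equation}
Since $\E F=1$, Jensen's inequality gives $\E\varphi(F)\ge0$. It also gives $\E\varphi(F)=\langle\ln F\rangle\le\ln\E F^2$. By independence, $\E F^2=1+\tr\rho^2-\sum_jq_j^2\le2$. It remains to prove $\E\varphi(F)\le C(\rho)/2$, which we do in four steps.

\emph{Step 1: Laplace transforms.} For $s>0$ define
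\begin{equation}
\ell_\nu=e^{-s\lambda_\nu},\quad A_j=\langle j|e^{-s\rho}|j\rangle,\quad G_j=e^{-sq_j}.
\end{equation}
These numbers lie in $(0,1]$, and $\prod_\nu\ell_\nu=\prod_jG_j=e^{-s}$. Independence gives $\E e^{-sF}=\prod_jA_j$. From the representation
\begin{equation}
\varphi(y)=\int_0^\infty\big[e^{-sy}-1+y(1-e^{-s})\big]\frac{ds}{s^2}
\end{equation}
we obtain
\begin{align}
\E\varphi(F)&=\int_0^\infty\Big[\prod_jA_j-e^{-s}\Big]\frac{ds}{s^2},\\
C(\rho)&=\frac12\int_0^\infty\Big[\sum_\nu\ell_\nu^2-\sum_jG_j^2\Big]\frac{ds}{s^2}.
\end{align}
In the second line we have replaced $s$ by $2s$. It is therefore enough to prove, for every $s>0$, the two inequalities
\begin{align}
2\Big[\prod_jA_j-e^{-s}\Big]&\le\sum_\nu\ell_\nu^2-\sum_jA_j^2,\label{I}\\
2\Big[\prod_jA_j-e^{-s}\Big]&\le\sum_jA_j^2-\sum_jG_j^2.\label{II}
\end{align}
Their sum integrates to $4\E\varphi(F)\le2C(\rho)$. With $\Psi_\pm(v)=\sum_jv_j^2\pm2\prod_jv_j$, they state that $\Psi_+(A)\le\Psi_+(\ell)$ and $\Psi_-(G)\le\Psi_-(A)$.

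\emph{Step 2: proof of Eq.~(\ref{I}).} On $[0,1]^d$ we have, for $j\neq k$,
\begin{equation}
(v_j-v_k)(\partial_j-\partial_k)\Psi_+=2(v_j-v_k)^2\Big(1-\prod_{l\ne j,k}v_l\Big)\ge0,
\end{equation}
where an empty product equals one. By the Schur--Ostrowski criterion, the symmetric function $\Psi_+$ is Schur convex there. The diagonal $A$ of the Hermitian matrix $e^{-s\rho}$ is majorized by its spectrum $\ell$ \cite{Bhatia}. Hence $\Psi_+(A)\le\Psi_+(\ell)$.

\emph{Step 3: a dominant level.} Let $\delta_j=A_j-G_j$, which is non-negative by Jensen's inequality. We show that
\begin{equation}\label{dom}
q_i\ge\tfrac12\quad\Longrightarrow\quad\delta_i\le\sum_{j\ne i}\delta_j .
\end{equation}
Placing level $i$ first, write
\begin{equation}
\rho=\begin{pmatrix}q_i&b^\dagger\\ b&R\end{pmatrix},\qquad
e^{-s\rho}=\begin{pmatrix}\zeta(s)&\xi(s)^\dagger\\ \xi(s)&Z(s)\end{pmatrix}.
\end{equation}
Here $\zeta>0$. Also $0\le R\le q_i$, because $\tr R=1-q_i\le q_i$. Differentiation with respect to $s$ gives
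\begin{gather}
\dot\zeta=-q_i\zeta-b^\dagger\xi,\qquad \dot\xi=-R\xi-b\zeta,\nonumber\\
\dot Z=-RZ-b\xi^\dagger .
\end{gather}
The equation for $\xi$ has the solution $\xi(t)=-\int_0^te^{-(t-w)R}b\,\zeta(w)\,dw$. Inserting it in the other two, we find
\begin{multline}
\big[\tr Z(s)-\tr\,e^{-sR}\big]-\big[\zeta(s)-e^{-sq_i}\big]\\
=\int_0^s\!dt\int_0^t\!dw\;\zeta(w)\,b^\dagger e^{-(t-w)R}\\
\times\big[e^{-(s-t)R}-e^{-(s-t)q_i}\big]b .
\end{multline}
The two matrix factors commute and are positive semidefinite, so the right-hand side is non-negative. On the left, the second bracket is $\delta_i$. The first bracket is at most $\sum_{j\ne i}\delta_j$, since $\tr\,e^{-sR}\ge\sum_{j\ne i}e^{-sq_j}$ by Jensen's inequality. This proves Eq.~(\ref{dom}).

\emph{Step 4: proof of Eq.~(\ref{II}).} Consider the segment $v(\theta)=G+\theta\delta$, $0\le\theta\le1$, which lies in $(0,1]^d$. Along it,
\begin{equation}\label{der}
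\frac12\frac{d\Psi_-}{d\theta}=\sum_j\delta_jh_j,\qquad h_j=v_j-\prod_{l\ne j}v_l .
\end{equation}
This is non-negative wherever all $h_j\ge0$. Suppose instead that $h_i(\theta)<0$ for some $i$ and $\theta$.

We first show that $\delta_i\le\sum_{j\ne i}\delta_j$. If this failed, Eq.~(\ref{dom}) would give $q_i<1/2$, and so $h_i(0)=e^{-sq_i}-e^{-s(1-q_i)}>0$. Moreover, $dh_i/d\theta\ge\delta_i-\sum_{j\ne i}\delta_j>0$ on the whole segment. This contradicts $h_i(\theta)<0$.

Next, for every $j\ne i$,
\begin{equation}
h_i+h_j=(v_i+v_j)\Big(1-\prod_{l\ne i,j}v_l\Big)\ge0 .
\end{equation}
Thus $h_j\ge|h_i|$ at the point considered, and
\begin{equation}
\sum_j\delta_jh_j\ge|h_i|\Big(\sum_{j\ne i}\delta_j-\delta_i\Big)\ge0 .
\end{equation}
The derivative (\ref{der}) is therefore non-negative everywhere, so $\Psi_-(A)\ge\Psi_-(G)$. This completes the proof of Theorem 2.

\noindent\textbf{Extension to repeated frequencies.}
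For general $m$ the final state is $\rho'=M\circ\rho+N$. The proofs above apply unchanged to $\rho'_0=M\circ\rho+J$, which has the same populations. To obtain Eq.~(\ref{mult}), it suffices to show that $S(\rho'_0)-S(\rho')\le\ln(m+1)$.

Let $\epsilon=\tr N=\tr J$, which we may assume positive, and let $h_2$ denote the binary entropy. The entropy of a mixture of two states with weights $\epsilon$ and $1-\epsilon$ exceeds their average entropy by an amount between $0$ and $h_2(\epsilon)$. Applying this to both $\rho'_0$ and $\rho'$ gives
\begin{equation}
S(\rho_0')-S(\rho')\le h_2(\epsilon)+\epsilon\,C(N/\epsilon).
\end{equation}
The state $N/\epsilon$ is a mixture of states that are each supported on at most $m$ levels. Convexity of $C$ gives $C(N/\epsilon)\le\ln m$. Finally, $h_2(\epsilon)+\epsilon\ln m\le\ln(m+1)$, which proves Eq.~(\ref{mult}).

For the example, take $E_j=j$ and $\beta=0$. Let $V_n=\sum_k|k+n\rangle\langle k|$, with both labels restricted to $1,\dots,d$, and define
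\begin{equation}
\Lambda(\rho)=\frac1d\sum_{|n|<d}V_n\rho V_n^\dagger .
\end{equation}
This channel is thermal and has $Q_{jk}=1/d$, so $\eta=0$. For the uniform superposition $|u\rangle$ we have $C=\ln d$ and $\Sigma^{coh}=S(\rho')$.

Let $|f_l\rangle$, $-d/2<l\le d/2$, be the discrete Fourier basis. For $l\ne0$, summing a geometric series gives
\begin{equation}
|\langle f_l|V_n|u\rangle|\le\frac1{d\,|\sin(\pi l/d)|}\le\frac1{2|l|}.
\end{equation}
Hence $\langle f_l|\rho'|f_l\rangle\le1/(2l^2)$. The entropy of $\rho'$ is at most the Shannon entropy of its diagonal in this basis. Bounding each of the terms $l=0,\pm1$ by $1/e$, we conclude that
\begin{equation}
\Sigma^{coh}\le\frac3e+\sum_{l\ge2}\frac{\ln(2l^2)}{l^2},
\end{equation}
which is finite and independent of $d$.

\vskip0.6cm
\noindent\textbf{Data availability.} All results are analytical. No experimental or simulated data were produced.

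\end{document}
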